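\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\ex}{\mathfrak e}
\newcommand{\ir}{\mathfrak i}

\begin{document}
\title[Extravagance, mixing and Diophantine approximation]{Sharp mixing bounds for extravagance, and Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aaronson and Nakada showed that almost every number is Liouville for a continued fraction mixing, Gauss-invariant measure with infinite Lyapunov exponent. We show that it is enough for the measure to be ergodic, with one reverse $\phi$-mixing coefficient less than $1$. A forward $\phi$-mixing rate $(c_n)$ is enough if and only if $\inf c_n^{1/n}=0$. Superexponential $\rho$-mixing is enough and exponential $\rho$-mixing is not. No positive $\beta$-mixing rate is enough.

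The positive results follow from sharp lower bounds, in terms of the extravagance, for the mixing coefficients of an arbitrary non-negative, ergodic process with infinite mean.

We also prove Khinchin's theorem for all ergodic weak Renyi measures, with no doubling or integrability assumption.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Stationary processes}
Throughout, $\tau$ is an invertible, ergodic, probability preserving transformation of $(\Omega,P)$, and $\xi_n=\xi\circ\tau^n$ $(n\in\Z)$ is a process with values in a standard Borel space. One-sided processes are replaced by their two-sided extensions. We write $\F_m^n:=\sigma(\xi_k:\ m\le k\le n)$.

An \emph{observable} is a $\sigma(\xi_0)$-measurable function $\Phi:\Omega\to[0,\infty)$. Given an observable, we put
\[
X_n:=\Phi\circ\tau^n,\qquad S_n:=X_0+\dots+X_{n-1}\ \ (n\ge1),\qquad S_n:=0\ \ (n\le 0).
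\]

\subsection*{Extravagance}
Following \cite{AN}, the \emph{extravagance} of $\Phi$ is the a.s.\ constant
\[
\ex(\Phi):=\varlimsup_{n\to\infty}\frac{X_n}{S_n}\in[0,\infty]\qquad(\ex(0):=0).
\]
It vanishes when $\E\Phi<\infty$, by the ergodic theorem. We say that \emph{the dichotomy holds} for the process if $\ex(\Phi)=\infty$ for every observable with $\E\Phi=\infty$.

The dichotomy was proved for independent processes by Kesten \cite{Ke} (see also \cite{Ra}). For continued fraction mixing processes it is \cite[Theorem 2.2]{AN}; see also the earlier \cite[Theorem 4]{ATZ}. It fails in general. There are non-integrable observables of zero extravagance over Markov chains \cite{Ta} and over rotations \cite{KS}, and every positive value occurs \cite[\S3]{AN}. We determine how much mixing the dichotomy requires.

\subsection*{Mixing coefficients}
For $g\ge1$ the \emph{forward} and \emph{reverse} $\phi$-mixing coefficients are
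\[
\phi_+(g):=\sup|P(B\mid A)-P(B)|,\qquad \phi_-(g):=\sup|P(A\mid B)-P(A)|,
\]
the suprema being over $A\in\F_{-\infty}^0$ and $B\in\F_g^\infty$ of positive probability. We also use (see \cite{Br}):
\begin{itemize}
\item $\rho(g)$, the maximal correlation between $L^2(\F_{-\infty}^0)$ and $L^2(\F_g^\infty)$;
\item $\kappa(g)\le\rho(g)$, the maximal correlation between $L^2(\F_0^0)$ and $L^2(\F_g^g)$;
\item $\beta(g)$, the total variation distance between the joint law of $(\xi_n)_{n\le0}$ and $(\xi_n)_{n\ge g}$ and the product of their laws.
\end{itemize}
The process is \emph{weak Renyi} if for some $M>1$,
\begin{equation}\label{wR}
P(A\cap B)\le M\,P(A)P(B)\qquad\forall\ A\in\F_{-\infty}^0,\ B\in\F_1^\infty .
\end{equation}
Continued fraction mixing means that $|P(A\cap B)-P(A)P(B)|\le\vartheta(g)P(A)P(B)$ for $A\in\F_{-\infty}^0$ and $B\in\F_g^\infty$, where $\infty>\vartheta(g)\downarrow0$. It implies \eqref{wR}, which in turn implies $\phi_\pm(1)\le1-1/M$.

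The two $\phi$-coefficients can behave differently in natural examples. Mixing Lasota--Yorke maps have $\phi_-(g)\to0$, but need not have $\phi_+(g)\to0$ \cite{AN05}.

\subsection*{Finite extravagance forces dependence}
Our main result (Theorem \ref{main}) assumes only ergodicity. If $\E\Phi=\infty$, $\ex(\Phi)<\infty$ and $\theta:=1/(1+\ex(\Phi))$, then for every $g\ge1$,
\[
\phi_-(g)=1,\qquad \phi_+(g)\ge\theta^g,\qquad \sum_{n\ge g}\kappa(n)\ge\frac{\theta^{g/2}}{\sqrt2\,(1-\theta)}.
\]
In particular, the dichotomy holds as soon as $\phi_-(g)<1$ for one $g$. This contains \cite[Theorem 2.2]{AN}.

The bounds are sharp in the following sense.
\begin{itemize}
\item For each $\theta\in(0,1)$, one Markov chain gives equality in the second bound for all $g$, and attains the third up to a factor $2\sqrt2$ (Theorem \ref{markov}).
\item Every finite extravagance, including $0$, is compatible with infinite mean, arbitrarily fast decay of $\beta$, and arbitrarily fast decay of $\rho$ along a subsequence (Theorem \ref{poisson}). So there is no such bound for $\beta(g)$, or for a single term $\rho(g)$.
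\end{itemize}

\subsection*{Irrationality}
Let $\I:=(0,1)\setminus\mathbb Q$, $G(x):=\{1/x\}$ and $a(x):=\lfloor1/x\rfloor$. The partial quotients of $x\in\I$ are $a_n:=a(G^{n-1}x)$, its convergents are $p_n/q_n$, and its irrationality exponent is denoted by $\ir(x)$. As in \cite{AN}, $x$ is \emph{Diophantine} if $\ir(x)=2$ and \emph{Liouville} if $\ir(x)=\infty$. The mixing properties of a $G$-invariant probability $\mu$ on $\I$ are, by definition, those of $(a_n)$. Its Lyapunov exponent is finite exactly when $\E_\mu\log a<\infty$.

Fishman, Simmons and Urba\'nski \cite{FSU} proved that if $\E_\mu\log a<\infty$, then $\mu$-a.e.\ $x$ is Diophantine. By Corollary \ref{irr}, if $\mu$ is ergodic and $\E_\mu\log a=\infty$, then $\mu$-a.s.
\[
\ir\ge1+\sup_{g\ge1}\phi_+(g)^{-1/g},\qquad\text{and}\qquad \ir=\infty\ \text{ unless }\ \phi_-\equiv1 .
\]
Markov measures give equality in the first estimate for every exponent in $(2,\infty)$.

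\subsection*{Khinchin's theorem}
The Khinchin type theorem \cite[Theorem 5.1]{AN} concerns ergodic weak Renyi measures which are \emph{doubling at $0$}, meaning that $\mu((0,2u))=O(\mu((0,u)))$ as $u\to0$. Its divergence half also requires $\E_\mu\log a<\infty$. We remove both assumptions (Theorem \ref{khin}). For any ergodic weak Renyi measure and any $\psi\downarrow0$,
\[
\varliminf_{q\to\infty}\frac{q\|qx\|}{\psi(q)}=\inf\Big\{c>0:\ \sum_{n\ge1}\mu\big((0,c\psi(Q_n))\big)=\infty\Big\}\qquad\mu\text{-a.s.}
\]
Here $\|\cdot\|$ is the distance to $\Z$, and $(Q_n)$ is an explicit sequence determined by the law of $a$. The right hand side can be positive and finite.

\section{Extravagance and mixing coefficients}

\begin{theorem}\label{main}
Let $\Phi$ be an observable of an ergodic, stationary process. Suppose that $\E\Phi=\infty$ and $\ex(\Phi)<\infty$, and let $\theta:=1/(1+\ex(\Phi))$. Then for every $g\ge1$:
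\begin{enumerate}
\item[(i)] $\phi_-(g)=1$;
\item[(ii)] $\phi_+(g)\ge\theta^g$;
\item[(iii)] $\displaystyle\sum_{n\ge g}\kappa(n)\ge\frac{\theta^{g/2}}{\sqrt2\,(1-\theta)}$, the series being divergent if $\theta=1$.
\end{enumerate}
\end{theorem}

By (iii), $\varlimsup\kappa(n)^{2/n}\ge\theta$. The following is therefore immediate.

\begin{corollary}\label{dich}
The dichotomy holds for an ergodic, stationary process under any one of the conditions
\[
\phi_-(g)<1\ \text{ for some }g;\qquad \inf_{g\ge1}\phi_+(g)^{1/g}=0;\qquad \kappa(n)^{1/n}\to0 .
\]
If $\phi_+(g)<1$ for some $g$, or if $\sum\kappa(n)<\infty$, then $\ex(\Phi)=0$ if and only if $\E\Phi<\infty$.
\end{corollary}

For example, the dichotomy holds for ergodic processes which are weak Renyi, or reverse $\phi$-mixing at any rate, or pairwise independent.

The proofs in \cite{AN,ATZ} use Darling--Kac sets of a skyscraper. We instead cut the orbit into blocks on which the partial sums grow at most geometrically, and apply Kac's formula.

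\subsection*{Norming sequences}
Let $Y\ge0$ be a finite random variable and let $L_Y(t):=\E(Y\wedge t)$. The function $(1+L_Y(t))/t$ is continuous and strictly decreasing from $\infty$ to $0$. So for $n\ge1$ there is a unique $b_n=b_n(Y)>0$ with
\begin{equation}\label{bn}
b_n=n\,(1+L_Y(b_n)).
\end{equation}
The sequence $b_n/n$ is non-decreasing and at least $1$. Part (a) below is a form of \cite[Lemma 2.3]{AN}; compare \cite{Er}.

\begin{lemma}\label{norm}
{\rm(a)} If $\E Y=\infty$, then $\sum_nP(Y>b_n)=\infty$.

{\rm(b)} Let $t_n>0$ with $t_n/n$ non-decreasing, let $Z\ge0$ be a random variable, and let $\lambda\ge1$. Then for all $N$,
\begin{align}
\sum_{n\le N}P(Z>\lambda t_n)&\ge\frac1\lambda\sum_{n\le N}P(Z>t_n)-1,\label{scale}\\
\sum_{n\le N}\E\Big(\frac Z{t_n}\wedge1\Big)^2&\le2\sum_{n\le N}P(Z>t_n)+2.\label{square}
\end{align}

{\rm(c)} Whether $\sum_nP(Z>Cb_{kn})$ converges does not depend on $C>0$ or $k\in\N$.
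\end{lemma}

\begin{proof}
(a) Put $c_n:=b_n/n$ and $\pi_n:=P(Y>b_n)$. Then
\[
c_{n+1}-c_n=\int_{b_n}^{b_{n+1}}P(Y>t)\,dt\le\big(c_n+(n+1)(c_{n+1}-c_n)\big)\pi_n .
\]
Suppose $\sum\pi_n<\infty$. Since $\pi_n$ is non-increasing, $n\pi_n\to0$, so $c_{n+1}\le(1+2\pi_n)c_n$ for large $n$. Thus $c_n=1+L_Y(b_n)$ is bounded, and $\E Y<\infty$.

(b) Fix $z\ge0$ and let $m:=\#\{n\le N:\ t_n<z\}$. For $1\le n\le m/\lambda$ we have $\lambda t_n\le\lambda nt_m/m<z$. So $\#\{n\le N:\ \lambda t_n<z\}\ge m/\lambda-1$. For $m<n\le N$ we have $z/t_n\le t_{m+1}/t_n\le(m+1)/n$. So
\[
\sum_{n\le N}(z/t_n\wedge1)^2\le m+(m+1)^2\sum_{n>m}n^{-2}\le2m+2 .
\]
Put $z=Z$ and integrate.

(c) This follows from \eqref{scale} and the monotonicity of the terms.
\end{proof}

\subsection*{Blocks of geometric growth}
Assume the hypotheses of Theorem \ref{main}. Fix $r>\ex(\Phi)$ and put $s:=1/(1+r)$. Then
\[
W:=\sup_{n\ge0}\,(X_n/r-S_n)
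\]
is non-negative and a.s.\ finite. Choose $K$ so that $\Gamma:=[W\le K]$ has positive probability. On $\Gamma$ we have $X_n\le r(K+S_n)$ for all $n\ge0$. That is, $K+S_{n+1}\le(1+r)(K+S_n)$, whence
\begin{equation}\label{growth}
K+S_{n-i}\ge s^i(K+S_n)\quad\text{on }\Gamma\qquad(n,i\ge0).
\end{equation}
Define, a.e.\ on the whole of $\Omega$,
\[
R:=\min\{n\ge1:\ \tau^n\omega\in\Gamma\},\qquad U:=S_R .
\]
Note that $\Gamma$, $R$ and $U$ are $\F_0^\infty$-measurable. Kac's formula (see \cite[\S1.5]{A}) says that
\begin{equation}\label{kac}
\E f=\int_\Gamma\sum_{j=0}^{R-1}f\circ\tau^j\,dP\qquad(f\ge0).
\end{equation}
For $0\le j<R$ we have $U\circ\tau^j=U-S_j$. If $t>0$ and $U>t$, there is exactly one index $\nu=\nu_t\in[0,R)$ with
\begin{equation}\label{cross}
U-S_\nu>t\ge U-S_{\nu+1}.
\end{equation}
If $U\le t$ there is no such index.

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
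Let $Y:=U1_\Gamma$. By \eqref{kac}, $\E Y=\E\Phi=\infty$. Fix $k\in\N$ and $\lambda\in(1,2)$, and put
\[
t_n:=b_{kn}(Y),\qquad\delta:=\tfrac12(\lambda-1)s^g<1 .
\]
By Lemma \ref{norm}, $\sum P(Y>t_n)=\infty$. For $n\ge g$ consider
\[
A_n:=\Big[\sum_{j=g}^nX_{-j}>\delta t_n\Big]\in\F_{-\infty}^{-g},\qquad B_n:=[U>t_n\ge U-X_0]\in\F_0^\infty .
\]
We show that $A_n$ is unlikely, but that on average over $n$ it is nearly certain given $B_n$.

Since $S_n\le U+\sum_{j=1}^{n-1}Y\circ\tau^j$, Markov's inequality and \eqref{bn} give
\begin{equation}\label{rare}
P(A_n)\le P(S_n>\delta t_n)\le\frac{\E(U\wedge t_n)+nL_Y(t_n)}{\delta t_n}\le\frac1{k\delta}+o(1).
\end{equation}

By \eqref{kac} and \eqref{cross}, $P(B_n)=P(Y>t_n)$. Suppose that $\omega\in\Gamma$, $U(\omega)>\lambda t_n$ and $R(\omega)\le n$, and let $\nu=\nu_{t_n}(\omega)$. Then $\tau^\nu\omega\in B_n$ and $S_{\nu+1}(\omega)>(\lambda-1)t_n$. If $n$ is so large that $\delta t_n\ge K$, then \eqref{growth} gives
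\[
S_{\nu+1-g}(\omega)>s^g(\lambda-1)t_n-K\ge\delta t_n .
\]
As $\nu<n$, this implies $\tau^\nu\omega\in A_n$. So by \eqref{kac}, for large $n$,
\[
P(A_n\cap B_n)\ge P(Y>\lambda t_n)-P(\Gamma\cap[R>n]).
\]
On the other hand, $P(A_n\cap B_n)\le(\phi_-(g)+P(A_n))P(B_n)$. Together with \eqref{rare},
\[
P(Y>\lambda t_n)-P(\Gamma\cap[R>n])\le\Big(\phi_-(g)+\frac1{k\delta}+o(1)\Big)P(Y>t_n).
\]
Now $\sum_nP(\Gamma\cap[R>n])\le1$ by \eqref{kac}. Sum over $n\le N$, divide by $\sum_{n\le N}P(Y>t_n)$, and let $N\to\infty$. By \eqref{scale},
\[
\frac1\lambda\le\phi_-(g)+\frac1{k\delta}.
\]
Let $k\to\infty$, and then $\lambda\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Fix $t>0$. Let $X'_n:=X_n\wedge t$, with partial sums $S_n'$. We claim that $X_n'\le r(K+S'_n)$ on $\Gamma$ for all $n\ge0$. This is clear if $S'_n=S_n$. Otherwise let $j\in[0,n)$ be least with $X_j>t$. Then
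\[
X'_n<X_j\le r(K+S_j)=r(K+S_j')\le r(K+S_n').
\]
Thus \eqref{growth} holds for $S'$ as well.

Fix $u>0$ and let $B:=[U\circ\tau^g>u]\in\F_g^\infty$. Let $\omega\in\Gamma$ with $U(\omega)>u$, and let $\nu=\nu_u(\omega)$. By \eqref{cross}, $\tau^j\omega\in B$ for $0\le j\le\nu-g$, and $S'_R-S'_{\nu+1}\le u$. Hence, at $\omega$,
\[
\sum_{j=0}^{R-1}(X'_01_B)\circ\tau^j\ge S'_{\nu+1-g}\ge s^gS'_{\nu+1}-K\ge s^gS'_R-u-K .
\]
The outer inequality also holds when $U(\omega)\le u$, since its right hand side is then at most $0$. By \eqref{kac},
\[
\E(X_0'1_B)\ge s^gL_\Phi(t)-u-K .
\]
Since $X_0'$ is non-negative and $\F_{-\infty}^0$-measurable, we also have
\[
\E(X'_01_B)\le\big(\phi_+(g)+P(U>u)\big)L_\Phi(t).
\]
As $t\to\infty$, $L_\Phi(t)\to\infty$, so $s^g\le\phi_+(g)+P(U>u)$. Let $u\to\infty$ and $r\downarrow\ex(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
We may assume that $\sigma_g:=\sum_{n\ge g}\kappa(n)$ is finite, and then so is $\sigma_1$. Fix $k\in\N$ and put
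\[
t_n:=b_{kn}(\Phi),\qquad E_n:=[X_n>s^{-g}t_n],\qquad T_n:=\sum_{j=0}^{n-g}\Big(\frac{X_j}{t_n}\wedge1\Big),
\]
with $T_n=0$ for $n<g$. By Lemma \ref{norm}, $m_N:=\sum_{n\le N}P(E_n)\to\infty$. Moreover
\[
\operatorname{Var}\Big(\sum_{n\le N}1_{E_n}\Big)\le m_N+2\sum_{i<n\le N}\kappa(n-i)\sqrt{P(E_i)P(E_n)}\le(1+2\sigma_1)m_N .
\]
So $m_N^{-1}\sum_{n\le N}1_{E_n}\to1$ in $L^2$, and hence a.s.\ along a subsequence.

We claim that for $n\ge g$,
\begin{equation}\label{announce}
T_n\ge\frac1{1-s}-\frac W{t_n}\quad\text{on }E_n .
\end{equation}
Suppose first that $X_j>t_n$ for some $j\in[0,n-g]$, and take the least such $j$. Then
\[
t_nT_n\ge S_j+t_n\ge\frac{t_n}r-W+t_n=\frac{t_n}{1-s}-W .
\]
Otherwise $t_nT_n=S_{n-g+1}$. Using \eqref{growth} with $W$ in place of $K$, we have on $E_n$
\[
s^{-g}t_n<X_n\le r(W+S_n)\le rs^{1-g}(W+t_nT_n).
\]
Since $rs=1-s$, this proves \eqref{announce}.

By \eqref{announce} and Fatou's lemma along the subsequence,
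\begin{equation}\label{lower}
\varlimsup_{N\to\infty}\frac1{m_N}\sum_{n\le N}\E(1_{E_n}T_n)\ge\frac1{1-s}.
\end{equation}
For an upper bound, let $v_n:=\E(\Phi/t_n\wedge1)^2$. By the definition of $\kappa$,
\[
\E(1_{E_n}T_n)\le P(E_n)\frac{nL_\Phi(t_n)}{t_n}+\sigma_g\sqrt{P(E_n)v_n}\le\frac{P(E_n)}k+\sigma_g\sqrt{P(E_n)v_n}.
\]
By \eqref{square} and \eqref{scale}, $\sum_{n\le N}v_n\le2s^{-g}(m_N+1)+2$. The Cauchy--Schwarz inequality and \eqref{lower} now give
\[
\frac1{1-s}\le\frac1k+\sigma_g\sqrt{2s^{-g}} .
\]
Let $k\to\infty$ and $r\downarrow\ex(\Phi)$. If $\theta=1$, this contradicts $\sigma_g<\infty$.
\end{proof}

\section{Mixing processes with prescribed extravagance}

The next two theorems show that Theorem \ref{main} is sharp.

\begin{theorem}\label{markov}
Let $0<r<\infty$ and $\theta:=1/(1+r)$. There is an ergodic, stationary, countable state Markov chain with an observable $\Phi$ such that $\E\Phi=\infty$, $\ex(\Phi)=r$, and for all $g\ge1$,
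\[
\phi_+(g)=\theta^g,\qquad\rho(g)\le\theta^{g/2},\qquad\sum_{n\ge g}\rho(n)\le\frac{2\theta^{g/2}}{1-\theta}.
\]
\end{theorem}

Consequently, the condition ``$\phi_+(n)\le c_n$ for all $n$'' implies the dichotomy if and only if $\inf c_n^{1/n}=0$.

\begin{theorem}\label{poisson}
Let $0\le r<\infty$ and $0<c_n\downarrow0$. There is an ergodic, stationary process with an observable $\Phi$ such that $\E\Phi=\infty$, $\ex(\Phi)=r$, and
\begin{itemize}
\item $\beta(n)\le c_n$ for all $n\ge1$;
\item $\rho(n)\le c_n$ for $n=1$ and for infinitely many other $n$, so that $\rho(n)\to0$.
\end{itemize}
\end{theorem}

Both constructions obtain the extravagance from finite geometric progressions, an idea taken from \cite[Lemma 3.3]{AN}. The second superposes independent, finitely dependent processes on separated scales. This is a standard source of counterexamples for mixing conditions; see for instance \cite{GV}.

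\begin{proof}[Proof of Theorem \ref{markov}]
Toss a coin independently at each time $n\in\Z$, with probability $\theta$ of heads. Let $\xi_n\ge0$ be the length of the run of heads ending at time $n$. This is a Markov chain which moves from $k$ to $k+1$ with probability $\theta$, and to $0$ otherwise. Its stationary law is $\pi_k=(1-\theta)\theta^k$.

Let $\Phi:=(1+r)^{\xi_0}$, so that $\E\Phi=\infty$. We have
\[
X_n=1+r(X_{n-1}+\dots+X_{n-\xi_n}),
\]
and a.s.\ $\xi_n\le n$ for large $n$. So $\ex(\Phi)\le r$.

If a tail occurs at one of the times $1,\dots,g$, then $(\xi_n)_{n\ge g}$ is determined by the tosses after time $0$. Hence $\phi_+(g)\le\theta^g$. By Theorem \ref{main}(ii),
\[
\theta^g\ge\phi_+(g)\ge(1+\ex(\Phi))^{-g}\ge\theta^g .
\]
Thus $\phi_+(g)=\theta^g$ and $\ex(\Phi)=r$.

The transition operator is $\mathsf Pf(k)=\theta f(k+1)+(1-\theta)f(0)$. For $f\in L^2(\pi)$ with mean zero,
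\[
\|\mathsf Pf\|_2^2=\operatorname{Var}(\mathsf Pf)\le\theta^2\sum_k\pi_kf(k+1)^2\le\theta\|f\|_2^2 .
\]
By the Markov property, $\rho(g)\le\theta^{g/2}$. Finally, $1/(1-\sqrt\theta)\le2/(1-\theta)$.
\end{proof}

\subsection*{Poisson bursts}
We now construct the process of Theorem \ref{poisson}. For $j\ge1$ we shall choose integers $N_j,D_j\ge2$ and a number $p_j\in(0,1)$. Put
\[
r_j:=r+\frac1j,\qquad\ell_j:=N_jD_j,\qquad h_j:=\frac1{2^jN_jp_j},\qquad H_j:=\sum_{n=1}^{D_j}\frac1n .
\]
Let $d_j(n):=1/(nH_j)$ for $1\le n\le D_j$, and $d_j(n):=0$ otherwise.

A \emph{burst of type $j$} is a sequence of integers $T=(T_1<\dots<T_k)$, labelled with $j$, where $1\le k\le N_j$ and the gaps are at most $D_j$. In particular $T_k-T_1<\ell_j$. Give it the weight
\[
\nu(T):=\frac{p_j}{N_j}\prod_{i=1}^{k-1}d_j(T_{i+1}-T_i).
\]
Let each burst $T$ occur $Z_T$ times, where the $Z_T$ are independent Poisson variables with means $\nu(T)$. Thus bursts of type $j$ start at rate $p_j$, their number of points is uniform on $\{1,\dots,N_j\}$, and their gaps are independent with law $d_j$.

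Each occurrence of $T$ contributes $h_j(1+r_j)^{i-1}$ at time $T_i$, for $1\le i\le k$. Let $\xi_n=X_n$ be the sum of all contributions at time $n$. The mean contribution $m_j$ of type $j$ at time $0$ is finite.

Set $\ell_0=p_0=1$ and $M_j:=1+m_1+\dots+m_{j-1}$. For $j=1,2,\dots$ choose $N_j$, then $D_j>\ell_{j-1}$, then $p_j$, so that with $k_j:=\lceil N_j/j\rceil$,
\begin{equation}\label{par}
\frac{(1+r_j)^{k_j-1}}{2^jN_j}\ge j^3M_j,\qquad\frac{22N_j}{H_j}\le c_{\ell_{j-1}}^2,\qquad p_j\ell_j\le\frac{c_{\ell_j}\wedge p_{j-1}}{2^{j+1}}.
\end{equation}
Since $\sum p_j\ell_j<\infty$, a.s.\ only finitely many occurring bursts have $T_1\le0\le T_k$. So $X_0<\infty$ a.s. The process is a factor of an i.i.d.\ sequence, and is therefore ergodic.

\begin{lemma}\label{rho}
For this process, $\rho(g)\le\sup\{\sqrt{22N_j/H_j}:\ j\ge1,\ \ell_j>g\}$.
\end{lemma}

\begin{proof}
The \emph{past part} of a burst consists of its type and the pairs $(i,T_i)$ with $T_i\le0$. Its \emph{future part} consists of its type and the pairs with $T_i\ge g$. A part is \emph{empty} if it contains no pairs. Let $\mathcal H_-\subset L^2(\nu)$ consist of the functions of the past part which vanish when that part is empty. Define $\mathcal H_+$ similarly, and let $\Pi_\pm$ be the orthogonal projections onto $\mathcal H_\pm$.

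\smallskip
\emph{Step 1: $\rho(g)\le\|\Pi_+\Pi_-\|$.} This comes from the Fock space structure of Poisson processes (see \cite{LP}), as follows. The numbers of occurrences of the various non-empty past parts are independent Poisson variables with finite means. They generate a $\sigma$-algebra $\mathcal A_-\supset\F_{-\infty}^0$. Define $\mathcal A_+\supset\F_g^\infty$ similarly. For $f\in\mathcal H_\pm$ supported on finitely many parts, put
\[
\mathcal E(f):=e^{-\int f\,d\nu}\prod_T(1+f(T))^{Z_T}.
\]
By uniqueness of generating functions, these variables span a dense subspace of $L^2(\mathcal A_\pm)$. For any two of them, $\E(\mathcal E(f)\mathcal E(f'))=e^{\langle f,f'\rangle}$. So $\mathcal E(f)\mapsto\bigoplus_{n\ge0}f^{\otimes n}/\sqrt{n!}$ extends to a linear isometry on the closed span of all of them. It maps the mean zero elements of $L^2(\mathcal A_\pm)$ into $\bigoplus_{n\ge1}\mathcal H_\pm^{\otimes n}$. The claim follows, because $\|(\Pi_+\Pi_-)^{\otimes n}\|=\|\Pi_+\Pi_-\|^n$.

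\smallskip
\emph{Step 2: the norm of $\Pi_+\Pi_-$.} Different types are orthogonal, and if $\ell_j\le g$ then no burst of type $j$ has both parts non-empty. Also, $\mathcal H_+$ decreases with $g$. So it suffices to take $g=1$, to take $f_\pm\in\mathcal H_\pm$ supported on one type $j$, and to prove
\begin{equation}\label{one}
|\langle f_-,f_+\rangle|\le\sqrt{22N/H}\,\|f_-\|\,\|f_+\| .
\end{equation}
Here and below we omit the index $j$.

For $1\le i<N$ and $u\ge0$, let $F_i(u)$ be the mean of $f_-$ over past parts $(T_1,\dots,T_i)$ with $T_i=-u$, the gaps being independent with law $d$. For $v\ge1$, let $F'_i(v)$ be the mean of $f_+$ over future parts $(T_{i+1},\dots,T_k)$ with $T_{i+1}=v$, the gaps being as before and $k$ uniform on $\{i+1,\dots,N\}$. Let $\bar d(v):=\sum_{n\ge v}d(n)$. Then
\[
\langle f_-,f_+\rangle=\frac pN\sum_{i=1}^{N-1}(N-i)\sum_{u\ge0,\,v\ge1}F_i(u)F_i'(v)\,d(u+v).
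\]
By Jensen's inequality,
\[
\|f_-\|^2\ge\frac pN\sum_{i,u}F_i(u)^2,\qquad\|f_+\|^2\ge\frac pN\sum_{i,v}(N-i)F'_i(v)^2\,\bar d(v).
\]
The first bound counts the bursts with $k=i$ and $T_i\le0$. The second counts those with $T_i\le0<T_{i+1}$. By Cauchy--Schwarz, \eqref{one} will follow from
\[
\sum_{v=1}^D\frac1{\bar d(v)}\Big(\sum_{u\ge0}F(u)d(u+v)\Big)^2\le\frac{22}H\|F\|^2\qquad(F\in\ell^2).
\]
For $v\le D/2$ we have $\bar d(v)\ge1/(2H)$. Hilbert's inequality \cite[Chapter IX]{HLP} says that the matrix $(1/(u+v))_{u\ge0,v\ge1}$ has norm $\pi$ on $\ell^2$. So these $v$ contribute at most $2\pi^2\|F\|^2/H$. By Cauchy--Schwarz, the other $v$ contribute at most
\[
\sum_{u\ge0}F(u)^2\sum_{v>D/2}d(u+v)\le\frac2H\|F\|^2 .
\]
Since $2\pi^2+2<22$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
\emph{Mixing.} By Lemma \ref{rho} and \eqref{par}, $\rho(\ell_J)\le c_{\ell_J}$ for all $J\ge0$.

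Let $X_n'$ be the contribution at time $n$ of the bursts with $T_1\ge1$. Then $(X'_n)_{n\ge g}$ is independent of $\F_{-\infty}^0$. It equals $(X_n)_{n\ge g}$ outside an event of probability at most $\sum_{\ell_j>g}p_j\ell_j\le c_g/2$. Hence $\beta(g)\le c_g$.

\smallskip
\emph{Infinite mean.} A burst of type $j$ has at least $k_j$ points with probability at least $1-1/j$. In that case its last contribution is at least $j^3M_j/p_j$, by \eqref{par}. So $m_j\ge j^3(1-1/j)$, and $\E\Phi=\infty$.

\smallskip
\emph{Proof that $\ex(\Phi)\le r$.} Each contribution of a burst of type $j$ equals $h_j$ plus $r_j$ times the sum of its earlier contributions. Fix $J$. Almost surely, for large $n$, every burst contributing at time $n$ started after time $0$. For such $n$,
\[
X_n\le V_n+r_JS_n .
\]
Here $V_n$ is the contribution at time $n$ of the types $j<J$, plus $h_j$ for each burst of type $j\ge J$ with a point at $n$. The process $V_n$ is stationary, with mean at most $M_J+\sum_jh_jp_jN_j<\infty$. So $V_n=o(n)=o(S_n)$ a.s., and $\ex(\Phi)\le r_J$. Let $J\to\infty$.

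\smallskip
\emph{Proof that $\ex(\Phi)\ge r$.} We may assume $r>0$. Put $n_j:=\lceil j/p_j\rceil$, so that $\ell_j\le n_j\le2j/p_j$. Each of the following events has probability tending to $1$ as $j\to\infty$.
\begin{itemize}
\item No burst of type $j$ starts in $(-\ell_j,0)$, and no two start within $\ell_j$ of each other in $[0,2n_j)$. The probability of failure is $O(jp_j\ell_j)$.
\item Some burst of type $j$ starts in $[0,n_j)$, and the first one has at least $k_j$ points.
\item No burst of type $i>j$ has a point in $[0,2n_j)$. The probability of failure is at most $3n_j\sum_{i>j}p_i\ell_i=O(j2^{-j})$.
\item The types $i<j$ contribute at most $2jn_jM_j$ to $S_{2n_j}$. This is Markov's inequality.
\end{itemize}
So a.s.\ all four hold for infinitely many $j$. For such $j$, let $n<2n_j$ be the last point of the first burst of type $j$ starting in $[0,n_j)$, and let $v\ge j^3M_j/p_j$ be its contribution there. Then
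\[
X_n\ge v,\qquad S_n\le\frac v{r_j}+2jn_jM_j\le v\Big(\frac1{r_j}+\frac4j\Big).
\]
Also $n\ge k_j-1$, and $k_j\to\infty$ by \eqref{par}. Hence $\ex(\Phi)\ge r$.
\end{proof}

\section{Irrationality}

For $x\in\I$ and $n\ge1$, put $\eta_n:=q_n|q_nx-p_n|=q_n\|q_nx\|$. We use the standard estimates (see \cite{Kh})
\begin{equation}\label{cf}
\frac1{a_{n+1}+2}<\eta_n<\frac1{a_{n+1}},\qquad
\max\Big\{2^{\frac{n-1}2},\prod_{k=1}^na_k\Big\}\le q_n\le\prod_{k=1}^n(1+a_k).
\end{equation}
We also use Legendre's theorem: if $|x-p/q|<1/(2q^2)$, then $p/q$ is a convergent of $x$. These give $\ir(x)=2+\varlimsup\log a_{n+1}/\log q_n$. Hence, for every ergodic $G$-invariant probability $\mu$,
\begin{equation}\label{bug}
\ir=2+\ex(\log a)\qquad\mu\text{-a.s.};
\end{equation}
see \cite[Lemma 4.4]{AN}.

\begin{corollary}\label{irr}
{\rm(i)} Let $\mu$ be an ergodic $G$-invariant probability with $\E_\mu\log a=\infty$. If $\phi_-(g)<1$ for some $g$, then $\mu$-a.e.\ $x$ is Liouville. In any case, $\mu$-a.s.,
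\[
\ir\ge1+\sup_{g\ge1}\phi_+(g)^{-1/g}\qquad\text{and}\qquad\ir\ge1+\varliminf_{n\to\infty}\kappa(n)^{-2/n}.
\]

{\rm(ii)} Let $\mu$ be an ergodic $G$-invariant probability with $\phi_+(g)\wedge\phi_-(g)<1$ for some $g$, or with $\sum\kappa(n)<\infty$. Then $\mu$-a.e.\ $x$ is Diophantine if and only if $\E_\mu\log a<\infty$.

{\rm(iii)} For each $w\in(2,\infty)$ there is an ergodic $G$-invariant probability for which $(a_n)$ is a Markov chain, $\ir=w$ a.s., and both inequalities in {\rm(i)} are equalities.

{\rm(iv)} For each $w\in[2,\infty)$ and each sequence $0<c_n\downarrow0$, there is an ergodic $G$-invariant probability $\mu$ with $\E_\mu\log a=\infty$, $\ir=w$ a.s., $\rho(n)\to0$ and $\beta(n)\le c_n$ for all $n$.
\end{corollary}

\begin{proof}
Statements (i) and (ii) follow from \eqref{bug} and Theorem \ref{main}.

Let $r=w-2$. For (iii), take the process of Theorem \ref{markov} and use the partial quotients $\xi_n+\lceil e^{X_n}\rceil$, which are an injective function of $\xi_n$. For (iv), take the process of Theorem \ref{poisson} and use $\lceil e^{X_n}\rceil$; this does not increase the mixing coefficients. In both cases $\log a-\Phi$ is bounded and $S_n/n\to\infty$ a.s., so $\ex(\log a)=\ex(\Phi)=r$.
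\end{proof}

The direction of time matters here. Reversing the Markov chain in (iii) interchanges $\phi_+$ and $\phi_-$. The reversed measure has the same law of $a$, and the same $\rho$ and $\beta$, but by (i) it is carried by the Liouville numbers. It has $\phi_+\equiv1$, so it is neither continued fraction mixing nor weak Renyi.

\section{Khinchin's theorem for weak Renyi measures}

Given a $G$-invariant probability $\mu$, let $b_n=b_n(\log(1+a))$ be as in \eqref{bn}, and put
\[
Q_n:=\lceil e^{b_n}\rceil .
\]

\begin{theorem}\label{khin}
Let $\mu$ be an ergodic $G$-invariant probability on $\I$. Suppose that either
\begin{enumerate}
\item[(a)] $\mu$ is weak Renyi; or
\item[(b)] $\E_\mu\log a<\infty$ and $\phi_+(g)\wedge\phi_-(g)<1$ for some $g$.
\end{enumerate}
Let $\psi:\N\to(0,\infty)$ be non-increasing, with $\psi(q)\to0$. Then for $\mu$-a.e.\ $x$,
\[
\varliminf_{q\to\infty}\frac{q\|qx\|}{\psi(q)}=c_*:=\inf\Big\{c>0:\ \sum_{n\ge1}\mu\big((0,c\psi(Q_n))\big)=\infty\Big\},
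\]
where $\inf\emptyset=\infty$.
\end{theorem}

If $\mu$ is doubling at $0$, then $c_*$ is $0$ or $\infty$ according to whether $\sum\mu((0,\psi(Q_n)))$ diverges or converges. We always have $Q_n\ge2^n$, and $\log Q_n=O(n)$ when $\E_\mu\log a<\infty$. So, by condensation, Theorem \ref{khin} with $\psi(q)=qf(q)$ contains \cite[Theorem 5.1]{AN}.

\subsection*{A ratio test}
The next proposition extends \cite[Theorem 4]{ATZ} from continued fraction mixing to weak Renyi processes. For the independent case see \cite{Er}. We follow the Borel--Cantelli scheme of \cite{ATZ}. The Darling--Kac property used there is replaced by Markov's inequality in one direction, and by Lemma \ref{renew} in the other.

\begin{proposition}\label{ratio}
Let $\Phi,\Psi$ be observables of an ergodic, stationary process, with $\E\Phi>0$. Suppose that either the process is weak Renyi, or $\E\Phi<\infty$ and $\phi_+(g)\wedge\phi_-(g)<1$ for some $g$. Then a.s.,
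\[
\varlimsup_{n\to\infty}\frac{\Psi\circ\tau^n}{S_n}=
\begin{cases}0&\text{if }\ \sum_nP(\Psi\ge b_n(\Phi))<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{lemma}\label{renew}
Let $\Phi$ be an observable of an ergodic weak Renyi process, with $\E\Phi>0$. There is $C<\infty$ such that for all $t\ge0$,
\[
V(t):=\sum_{n\ge1}P(S_n\le t)\le C\big(1+\#\{m:\ b_m(\Phi)<t\}\big).
\]
\end{lemma}

\begin{proof}
Write $L=L_\Phi$ and $w_t(n):=\E e^{-S_n/t}$. We first show that
\begin{equation}\label{mult}
\sup_{m,n\ge1}|w_t(m+n)-w_t(m)w_t(n)|\to0\qquad(t\to\infty).
\end{equation}
By \eqref{wR}, the joint law of $(\xi_n)_{n<0}$ and $(\xi_n)_{n\ge0}$ has density at most $M$ with respect to the product of their laws. So $f\mapsto\E(f\mid\F_0^\infty)$ is a Hilbert--Schmidt, and hence compact, operator on $L^2(\F_{-\infty}^{-1})$.

Let $t_i\to\infty$, let $m_i,n_i\ge1$ be arbitrary, and put
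\[
f_i:=\exp\big(-(X_{-m_i}+\dots+X_{-1})/t_i\big).
\]
Then $0\le f_i\le1$ and $\|f_i\circ\tau-f_i\|_1\le2L(t_i)/t_i\to0$. As in \cite[\S3.6]{A}, every weak $L^2$ limit point of $f_i-\E f_i$ is invariant, and so is zero by ergodicity. By compactness, $\E(f_i\mid\F_0^\infty)-\E f_i\to0$ in norm. Therefore $\operatorname{Cov}(f_i,e^{-S_{n_i}/t_i})\to0$, which proves \eqref{mult}.

Next let
\[
\ell=\ell(t):=\Big\lfloor\frac t{2ML(t)}\Big\rfloor,\qquad T:=\sum_{j=0}^{\ell-1}\Big(\frac{X_j}t\wedge1\Big).
\]
Then $u:=\E T\to1/(2M)$ as $t\to\infty$, and $\E T^2\le u+Mu^2$ by \eqref{wR}. So
\[
w_t(\ell)\le\E\big(1-T+\tfrac12T^2\big)\le1-\frac1{8M}+o(1).
\]
By \eqref{mult}, there is a fixed $k$ such that $w_t(k\ell)\le1/(2M)$ for all large $t$. By \eqref{wR} again, $w_t(jk\ell)\le M^{j-1}w_t(k\ell)^j\le2^{-j}$ for $j\ge1$. Since $w_t$ is non-increasing,
\[
V(t)\le e\sum_{n\ge1}w_t(n)\le2ek\ell=O\big(t/L(t)\big)\qquad(t\to\infty).
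\]
By \eqref{bn} and the monotonicity of $V$, there is $C$ with $V(b_m)\le Cm$ for all $m$. Apply this to the least $m$ with $b_m\ge t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio}]
Since $S_n\to\infty$ a.s., the upper limit is $\tau$-invariant, and hence a.s.\ constant. By Lemma \ref{norm}(c), the series in the statement converges if and only if $\sum P(\Psi>Cb_{kn})$ does, for any $C>0$ and $k\in\N$.

\smallskip
\emph{Weak Renyi case, convergence.} For $\delta>0$, \eqref{wR} and Lemma \ref{renew} give
\[
\sum_{n\ge1}P(\Psi\circ\tau^n\ge\delta S_n)\le M\,\E V(\Psi/\delta)\le MC\Big(1+\sum_{m\ge1}P(\Psi>\delta b_m)\Big)<\infty .
\]
By the Borel--Cantelli lemma the upper limit is $0$.

\smallskip
\emph{Weak Renyi case, divergence.} Fix $C>0$ and an integer $k\ge2M$. Put
\[
t_n:=b_{kn},\qquad\pi_n:=P(\Psi>Ct_n),\qquad E_n:=[S_n<t_n]\cap[\Psi\circ\tau^n>Ct_n].
\]
We have $P(S_n\ge t_n)\le nL_\Phi(t_n)/t_n\le1/(2M)$. So \eqref{wR} gives $P(E_n)\ge\pi_n/2$, and $\sum P(E_n)=\infty$. For $m\ne n$ it also gives
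\[
P(E_m\cap E_n)\le M\pi_m\pi_n\le4M\,P(E_m)P(E_n).
\]
By the second moment Borel--Cantelli lemma \cite{KoSt}, these two facts imply $P(E_n\text{ i.o.})\ge1/(4M)$. Thus the upper limit is at least $C$, and $C$ is arbitrary.

\smallskip
\emph{Integrable case.} Here $b_n\asymp n$ and $S_n\sim n\E\Phi$ a.s., and the series converges exactly when $\E\Psi<\infty$. If it converges, then $\Psi\circ\tau^n=o(n)$ a.s. Otherwise, fix $C>0$ and let $E_n:=[\Psi\circ\tau^{gn}>Cn]$, so that $\sum P(E_n)=\infty$. Put
\[
\phi:=\phi_+(g)\wedge\phi_-(g),\qquad u_N:=P\Big(\bigcup_{n\ge N}E_n\Big).
\]
Decompose $\bigcup_{n=N}^{N'}E_n$ according to the first occurrence if $\phi=\phi_-(g)$, and according to the last occurrence otherwise. This gives
\[
1\ge(1-\phi-u_N)\sum_{n=N}^{N'}P(E_n).
\]
Letting $N'\to\infty$ shows that $u_N\ge1-\phi$ for all $N$. So $P(E_n\text{ i.o.})>0$ for every $C$, and the upper limit is $\infty$.
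\end{proof}

\begin{proof}[Proof of Theorem \ref{khin}]
We first check that for every $x\in\I$,
\begin{equation}\label{reduce}
\Lambda(x):=\varliminf_{q\to\infty}\frac{q\|qx\|}{\psi(q)}=\varliminf_{n\to\infty}\frac1{a_{n+1}\psi(q_n)}.
\end{equation}
The inequality $\le$ follows from \eqref{cf}. For the converse, suppose $\Lambda(x)<\infty$ and let $q\to\infty$ along a sequence realizing the lower limit. Then $q\|qx\|\to0$. By Legendre's theorem, eventually $q=dq_n$ and $q\|qx\|=d^2\eta_n$ for some $d,n\ge1$. Thus $\eta_n\to0$ along this sequence. So $n\to\infty$ and, by \eqref{cf}, $\eta_na_{n+1}\to1$. Since $q\|qx\|/\psi(q)\ge\eta_n/\psi(q_n)$, we obtain \eqref{reduce}.

Let $\Phi:=\log(1+a)$. By \eqref{cf},
\begin{equation}\label{qS}
\tfrac13(S_n-\log2)\le\log q_n\le S_n .
\end{equation}
For $c>0$ define the observable
\[
\Psi_c:=\log\max\big(\{1\}\cup\{q\in\N:\ c\,a\,\psi(q)\ge1\}\big).
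\]
For integers $q\ge2$ we have $\Psi_c\ge\log q$ if and only if $ca\psi(q)\ge1$. In particular,
\[
[\Psi_c\ge b_n]=[ca\psi(Q_n)\ge1].
\]
Moreover, by \eqref{reduce} and \eqref{qS},
\begin{equation}\label{imply}
\frac{\Psi_c\circ G^n}{S_n}\to0\ \Longrightarrow\ \Lambda\ge c,\qquad
\varlimsup_{n\to\infty}\frac{\Psi_c\circ G^n}{S_n}=\infty\ \Longrightarrow\ \Lambda\le c .
\end{equation}
Since $a(x)<1/x<a(x)+1$ and $\psi(Q_n)\to0$, for $0<c'<c$ and large $n$ we have
\[
\I\cap(0,c'\psi(Q_n))\subset[\Psi_c\ge b_n]\subset(0,c\psi(Q_n)).
\]
So $\sum\mu(\Psi_c\ge b_n)$ converges for $c<c_*$ and diverges for $c>c_*$. By Proposition \ref{ratio} and \eqref{imply}, a.s.\ $\Lambda\ge c$ for all rational $c\in(0,c_*)$, and $\Lambda\le c$ for all rational $c>c_*$.
\end{proof}

\subsection*{Examples}

\begin{example}[Infinite Lyapunov exponent]
Let $\mu$ be ergodic and weak Renyi, with $\mu((0,u))\asymp(\log\frac1u)^{-\alpha}$ as $u\to0$, where $0<\alpha<1$. Then $b_n\asymp n^{1/\alpha}$. Let $\gamma>0$ and take $\psi(q)=q^{-(\log\log q)^\gamma}$ for large $q$. For every $c>0$ the terms of the series are $\asymp1/(n(\log n)^{\alpha\gamma})$. So for $\mu$-a.e.\ $x$, the inequality
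\[
\Big|x-\frac pq\Big|<q^{-2-(\log\log q)^\gamma}
\]
has infinitely many solutions if $\gamma\le1/\alpha$, and finitely many if $\gamma>1/\alpha$. Neither half of \cite[Theorem 5.1]{AN} applies here.
\end{example}

\begin{example}[A positive, finite constant]
Let the partial quotients be independent powers of $2$, with $\mu(a=2^j)$ proportional to $2^{-j^2}$ for $j\ge1$. Put $n_j:=2^{j^2}$, and let $\psi(q):=2^{-j}$, where $j\ge1$ is least with $q\le Q_{n_j}$. For large $j$, the terms with $n_{j-1}<n\le n_j$ have sum bounded below if $c>1$, and sum $O(4^{-j})$ if $c<1$. So $\Lambda=c_*=1$ a.s. Thus without doubling, the alternative $\Lambda\in\{0,\infty\}$ can fail.
\end{example}

\begin{example}[Integrability cannot be dropped from (b)]
For $j\ge1$ let $v_j:=2^{2^j}$ and $y_j:=v_j/\log(j+1)$. Let $\zeta_n$ be i.i.d., equal to $v_j$ with probability $1/v_j$ and to $0$ otherwise. Put $Y_n:=\max\{\zeta_n,\zeta_{n+1}/2\}$ and $a_n:=\lceil e^{Y_n}\rceil$. The resulting measure has $\phi_\pm(2)=0$. Let $\psi(q):=e^{-3v_j/4}$, where $j$ is least with $\log q\le y_j$.

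For $y_{j-1}\le t\le y_j$ we have $L_{\log(1+a)}(t)\asymp j$. So for large $j$, there are $\asymp y_j/j$ indices $n$ with $\psi(Q_n)=e^{-3v_j/4}$. For fixed $c>0$ and large $j$, each of them contributes at least $1/v_j$ to the series. Since $\sum1/(j\log(j+1))=\infty$, we get $c_*=0$.

Now fix $c>0$ and let $j$ be large. If $Y_{n+1}=v_j$, then $\Psi_c\circ G^n\le y_j$ and $S_n\ge Y_n\ge v_j/2$, so their ratio is at most $2/\log(j+1)$. If $Y_{n+1}=v_j/2$, then $\Psi_c\circ G^n\le y_{j-1}$. Since $\sum y_{j-1}/v_j<\infty$, these values, together with the bounded values remaining, form an integrable process, which is a.s.\ $o(n)$. Hence $\Psi_c\circ G^n/S_n\to0$ a.s. By \eqref{imply}, $\Lambda=\infty$ a.s., although $c_*=0$.
\end{example}

\end{document}
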